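\documentclass[onecolumn,12pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\bH}{\mathbf H}
\newcommand{\bg}{\mathbf g}
\newcommand{\rd}[1]{\lfloor #1\rceil}

\begin{document}
\title{Exact Storage--Latency Tradeoffs in Radio Access Networks with Coded Edge Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum normalized delivery time (NDT) of a cache-aided radio access network has in general been known only to within a constant factor. This paper determines it exactly for any numbers of edge nodes (ENs) and cacheless users, once each EN can store a fraction $\mu\ge1/2$ of the library ($\mu\ge 1/2+1/(2K_T)$ if the users outnumber the $K_T$ ENs). The result holds without fronthaul, and with dedicated or wireless fronthaul of any rate, for half-duplex and full-duplex ENs. For a $K\times K$ network without fronthaul the minimum NDT is $(K-\mu)/(K-1)$. At $\mu=1/2$ it tends to $1$ as $K$ grows, whereas the best published schemes tend to $3/2$. It is achieved by caching polynomials whose variables are later replaced by functions of the channel. A converse that glues together several copies of a code shows that the threshold $1/2$ is sharp for every $K\ge3$. With one further scheme, this converse gives the complete tradeoff of the $3\times3$ network with wireless fronthaul, for all cache sizes, when the fronthaul multiplexing gain is at least $3/2$ (half-duplex) or $3/7$ (full-duplex).
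\end{abstract}

\section{Introduction}

Much of the load on a mobile network consists of repeated requests for stored content. Placing this content at the edge nodes (ENs) of a radio access network (RAN) shortens its path to the user equipments (UEs). It also changes the wireless channel, since ENs that hold related data can manage interference together. How much latency a given amount of storage removes is the basic question about such networks.

Following their work on coded caching \cite{MN14}, Maddah-Ali and Niesen posed this question for three cache-aided transmitters and three receivers \cite{MN}. Their scheme combines zero-forcing (ZF) with interference alignment (IA). Sengupta, Tandon and Simeone \cite{STS} added dedicated fronthaul links and measured performance by the normalized delivery time (NDT). They proved a cut-set bound, met it within a factor of $2$ in general, and met it exactly in the $2\times2$ network and in some extreme regimes. Caches at both ends were studied in \cite{NMA,HND,XTL}, converses for uncoded placement in \cite{Girgis}, and a $2\times2$ network with wireless fronthaul in \cite{KSTK}. Tao, G\"und\"uz, Xu and Pujol Roig \cite{TGXP} brought the three architectures into one framework and obtained a gap of $12$ for decentralized caching with wireless fronthaul. Closing the gap between schemes and bounds is the first open problem they list.

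That gap is wide even in a $K\times K$ network without fronthaul or UE caches. To our knowledge, the minimum NDT has been determined there only at the smallest feasible cache size $\mu=1/K$ and for $\mu\ge1-1/K$ \cite{MN,STS,XTL}. The latter interval vanishes as the network grows.

This paper closes the gap on the upper half of the cache range, for UEs without caches. It has three main results.
\begin{itemize}
\item We find the minimum NDT for every network size, fronthaul type and fronthaul rate when $\mu\ge1/2$, or $\mu\ge1/2+1/(2K_T)$ if there are more UEs than ENs (Theorems \ref{t:main}, \ref{t:ded} and \ref{t:wl}). In a $K\times K$ network, halving the caches costs less than one of the $K$ degrees of freedom.
\item We prove that the cut-set inequality remains true at the fractional cut sizes $m/(m-1)$ (Theorem \ref{t:conv}). Consequently, the $K\times K$ formula without fronthaul holds if and only if $\mu\ge1/2$.
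\item We solve the $3\times3$ network with wireless fronthaul for all cache sizes, provided the fronthaul is not too slow (Theorem \ref{t:33}). The fractional inequality is one of the facets of the answer.
\end{itemize}

Several ingredients come from earlier work. Alignment on monomials is due to \cite{CJ,MGMK}, and we use the Diophantine theorem of \cite{Kl} as in \cite{MN}. Asymptotic alignment was applied to stored data in the repair of MDS codes \cite{SR}. The algebra of our placement resembles cross subspace alignment \cite{JSJ}; here the evaluation points stay formal until the channel is known. The converse uses conditionally independent copies, as in \cite{ZY,KT}, and Han's inequality \cite{Han}, which was used to sharpen other caching bounds in \cite{WTJC}.

Section II gives the model. Sections III, IV and V treat RANs without fronthaul, with dedicated fronthaul and with wireless fronthaul. Section VI concludes, and the longer proofs are in the appendices.

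\textbf{Notations:} $[K]=\{1,\dots,K\}$ and $[a:b]=\{a,\dots,b\}$. The operator $\rd{\cdot}$ rounds each entry to a nearest Gaussian integer. For a square channel matrix $\bH$, the inverse $\bH^{-1}$ has entries $g_{pk}$ and columns $\bg_k$. Thus a signal sent along $\bg_k$ reaches UE $k$ only.

\section{System Model}

\subsection{Network Model}

We use the model of \cite{TGXP,STS} without UE caches. There are $K_T\ge2$ ENs, $K_R\ge2$ UEs, and $N\ge K_R$ independent uniform files $W_1,\dots,W_N$ of $F$ bits. EN $p$ stores functions $U_{p,n}$ of the individual files $W_n$, of total length at most $\mu NF$ bits. As in \cite{STS}, coding within a file is unrestricted and coding across files is excluded. The placement depends on neither the demands nor the channel.

In the delivery phase each UE requests a file. During $T_A$ channel uses, UE $q$ receives
\[
Y_q=\sum_{p=1}^{K_T}h_{qp}X_p+Z_q ,
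\]
where the noise is i.i.d.\ $\mathcal{CN}(0,1)$ and every codeword has average power at most $P$. The matrix $\bH=(h_{qp})$ is drawn from a density, stays constant during delivery, and is known to all nodes.

A cloud that holds the library may use a fronthaul with multiplexing gain $r>0$ for $T_F$ channel uses. A \emph{dedicated} fronthaul carries $r\log P$ bits per use to each EN. A \emph{wireless} fronthaul is a Gaussian broadcast channel to the ENs, with one transmit antenna, fixed nonzero gains and power $P^r$. The codeword of an EN is a function of its cache, its fronthaul output, the demands and $\bH$.

\subsection{Performance Metric}

\begin{definition}
A triple $(\mu,f,\tau_A)$ is \emph{achievable} if for every $\varepsilon>0$ there are placements of normalized size $\mu+\varepsilon$, indexed by $(P,F)$, with the following property. For almost every $\bH$ and all large enough $P$, there are delivery codes with
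\[
T_A\le(\tau_A+\varepsilon)\frac{F}{\log P},\qquad T_F\le(f+\varepsilon)\frac{F}{r\log P},
\]
whose error probability under the worst demand vanishes as $F\to\infty$.
\end{definition}

Here $f$ is the fronthaul load in files and $\tau_A$ is the access NDT. Without fronthaul, $T_F=0$ and $f=0$. The NDT is $\tau_A+f/r$ for half-duplex ENs and $\max\{\tau_A,f/r\}$ for full-duplex ENs. Its minimum at cache size $\mu$ is denoted by $\tau^*$. By file splitting, the achievable set is convex. Full caches and ZF achieve $(1,0,1)$ when $K_T=K_R$.

The slack $\varepsilon$ in the cache size is only a convenience. It can be removed by serving a small part of each file with a cacheless scheme or, without fronthaul, with the X-channel scheme at $\mu=1/K_T$ \cite{STS}.

\subsection{Cache Placement}

Fix integers $e,\ell,Q$. A \emph{data block} is a polynomial in $e$ formal variables, of degree less than $\ell$ in each, whose $\ell^e$ coefficients are file symbols in $[0:Q-1]$. The ENs store, and the cloud sends, fixed sums of data blocks multiplied by fixed integer polynomials. We call these \emph{blocks} too. A block has $(1+o(1))\ell^e$ integer coefficients of size $O(Q)$. It therefore costs as many bits as a data block, up to a factor that tends to $1$ as $Q\to\infty$ and then $\ell\to\infty$.

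A \emph{part of rank $b+1$} consists of data blocks $v,u_1,\dots,u_b$ of one file. Of these, EN $p$ stores the single block
\begin{equation}\label{e:place}
v+t_{p,1}u_1+\dots+t_{p,b}u_b ,
\end{equation}
where the $t_{p,i}$ are distinct formal variables.

At delivery the variables are replaced by rational functions of $\bH$ and of auxiliary complex parameters $\omega$. Each scheme supplies a list of $e$ such functions. The degree constraint is symmetric in the variables, so each part may match its variables to the list in its own order. Its data blocks then become integer combinations of the same $\ell^e$ monomials, whatever the order. This is why \eqref{e:place} need not know which UE will request the file.

The following lemma, proved in Appendix A, reduces achievability to counting.

\begin{lemma}\label{l:count}
Suppose a scheme works in rounds of $R$ channel uses and satisfies the following for every demand. All sizes are in units of $\ell^e$ symbols, up to a factor $1+o(1)$.
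\begin{enumerate}
\item In a round, each file contributes $D$ data blocks, each EN stores $C$ blocks per file, and the cloud multicasts $B$ blocks.
\item Each EN sends linear combinations of the coefficients it holds, with weights that are rational functions of $(\bH,\omega)$.
\item In each channel use, the noiseless signal at each UE being served is a combination of at most $\nu\ell^e$ linearly independent rational functions of $(\bH,\omega)$, with integer coefficients of size $O(Q)$. Over a round, these coefficients determine the UE's $D$ data blocks.
\end{enumerate}
Then $(C/D,\,B/D,\,R\nu/D)$ is achievable with wireless fronthaul, and without fronthaul if $B=0$.
\end{lemma}

We take $R=1$ unless stated otherwise, and treat repeated demands as distinct.

\section{Cache-Aided RAN without Fronthaul}

\subsection{Delivery Scheme}

Since matrix inversion is birational, the entries $g_{pk}$ are algebraically independent functions of $\bH$. We use this throughout.

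\begin{example}[$K_T=K_R=K$]\label{x:sq}
Each file has $K-1$ parts of rank $2$, and $e=K(K-1)$. The transmission is a sum of $K$ layers. Layer $j$ carries one part $(v_k^j,u_k^j)$ for each UE $k\ne j$. With auxiliary parameters $\xi,\gamma_1,\dots,\gamma_K$, its list of functions is
\[
t^j_{pk}=\frac{g_{pj}}{g_{pk}}-\xi,\qquad p\in[K],\ k\neq j .
\]
In the part for UE $k$, the variable $t_{p,1}$ of \eqref{e:place} is replaced by $t^j_{pk}$. EN $p$ sends
\[
X_p=\sum_j\gamma_j\sum_{k\ne j}g_{pk}\,\bigl(v^j_k+t^j_{pk}u^j_k\bigr),
\]
which uses only its cache. Substituting for $t^j_{pk}$, the transmitted vector is
\[
\sum_j\gamma_j\Bigl[\sum_{k\neq j}\bg_k\,(v^j_k-\xi u^j_k)+\bg_j\sum_{k\ne j}u^j_k\Bigr].
\]
Hence the noiseless signal at UE $k$ is
\begin{equation}\label{e:rx}
\sum_{j\neq k}\gamma_j\,(v^j_k-\xi u^j_k)+\gamma_k\sum_{i\neq k}u^k_i .
\end{equation}

For fixed $j$, the functions $t^j_{pk}$ and $\xi$ are algebraically independent, and the factors $\gamma_j$ separate the layers. The UE thus sees its $2(K-1)$ data blocks on linearly independent functions. All its interference occupies one more block. So $(D,C,\nu)=(2K-2,\,K-1,\,2K-1)$, and Lemma \ref{l:count} gives
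\begin{equation}\label{e:half}
\mu=\frac12,\qquad \tau_A=\frac{2K-1}{2K-2}.
\end{equation}
\end{example}

In this scheme each EN holds half of every part, yet each layer is zero-forced as if all ENs held all the data. The price is a leak toward one UE, where the leaks of all the parts align.

\begin{example}[$K_T>K_R$]\label{x:moreEN}
Use $K_R+1$ ENs and append a row of auxiliary parameters to their channel matrix. This row represents a fictitious UE $j=K_R+1$. Send only layer $j$ of Example \ref{x:sq}. Every real UE receives $\gamma_j(v_k^j-\xi u_k^j)$ and no interference. So $(D,C,\nu)=(2,1,2)$, which gives $\mu=1/2$ and $\tau_A=1$.
\end{example}

\begin{example}[$K_R>K_T=M$]\label{x:moreUE}
Each channel use serves $M+1$ UEs, which we label $1,\dots,M+1$. Let $(g_{pk})$ be the inverse of the channel matrix of the first $M$ of them, and put $g_{0k}=\sum_ph_{M+1,p}\,g_{pk}$. The $g_{pk}$ with $p\in[0:M]$ are algebraically independent. Hence so are
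\[
\xi=g_{0M},\qquad t_{pk}=\frac{g_{0k}\,g_{pM}}{g_{pk}}-\xi\quad(p\in[M],\ k<M).
\]
The $t_{pk}$ form the list. Each UE $k<M$ is sent a part $(v_k,u_k)$. UEs $M$ and $M+1$ are sent data blocks $w$ and $w'$ that all ENs store. EN $p$ transmits
\[
X_p=\sum_{k<M}\frac{g_{pk}}{g_{0k}}(v_k+t_{pk}u_k)+g_{pM}\Bigl(\frac w\xi+w'\Bigr).
\]
The transmitted vector is $\sum_{k<M}\bg_k(v_k-\xi u_k)/g_{0k}+\bg_M(\sum_ku_k+w/\xi+w')$. The noiseless signals at UE $k<M$, UE $M$ and UE $M+1$ are therefore
\[
\frac{v_k-\xi u_k}{g_{0k}},\qquad \frac w\xi+\Bigl(w'+\sum_ku_k\Bigr),\qquad \xi w'+\Bigl(w+\sum_kv_k\Bigr).
\]
Each UE decodes, with $\nu=2$. Shift the labels cyclically through all $K_R$ UEs over $R=K_R$ channel uses, so that each UE takes each of the $M+1$ roles once. Then $D=2M$ and $C=M+1$, which gives $\mu=(M+1)/(2M)$ and $\tau_A=K_R/M$.
\end{example}

The last example concerns small caches in the network of \cite{MN}.

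\begin{example}[$3\times3$, $\mu=3/8$]\label{x:38}
Each file has three data blocks $w_1,w_2,w_3$. It also has two half-size blocks $\eta_1,\eta_2$, in which the variable $t_3$ has only even exponents. Put $\eta_3=-\eta_1-\eta_2$. EN $p$ stores $w_p$ and $\eta_p$.

There is one layer, scaled by its own $\gamma$, for each cyclic shift $(k,k',j)$ of $(1,2,3)$. It carries the $w_p$ of UE $k$ and the $\eta_p$ of UE $k'$. Let $\alpha_p=h_{k'p}/h_{jp}$ and $c_p=h_{jp}/h_{kp}$. The list is
\[
t_1=\alpha_3,\quad t_2=\alpha_2-\alpha_3,\quad t_3=\frac{\alpha_1-\alpha_3}{\alpha_2-\alpha_3},\quad t_4=c_1-c_3,\quad t_5=c_2-c_3 .
\]
These functions and $\xi=c_3$ are algebraically independent. EN $p$ sends $w_p/h_{jp}+\eta_p/h_{kp}$. UEs $k$, $k'$ and $j$ receive, respectively,
\begin{align*}
&\frac{w_1}{\xi+t_4}+\frac{w_2}{\xi+t_5}+\frac{w_3}{\xi},\\
&\xi t_2\,(t_3\eta_1+\eta_2)+\Bigl(\sum_p\alpha_pw_p+\alpha_1t_4\eta_1+\alpha_2t_5\eta_2\Bigr),\\
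&\sum_pw_p+t_4\eta_1+t_5\eta_2 .
\end{align*}
The first signal occupies three blocks, separated by their poles in $\xi$. The second occupies two, because each $\alpha_p$ is a polynomial in $t_1,t_2,t_3$. The parity of the exponent of $t_3$ separates $\eta_1$ from $\eta_2$. The third occupies one. So $(D,C,\nu)=(4,\,3/2,\,6)$, which gives $\mu=3/8$ and $\tau_A=3/2$.
\end{example}

\subsection{Main Results}

\begin{theorem}\label{t:main}
For the cache-aided RAN without fronthaul,
\[
\tau^*=\begin{cases}
1, & K_T>K_R,\ \ \frac12\le\mu\le1,\\[2pt]
\dfrac{K-\mu}{K-1}, & K_T=K_R=K,\ \ \frac12\le\mu\le1,\\[8pt]
K_R/K_T, & K_T<K_R,\ \ \frac12+\frac1{2K_T}\le\mu\le1 .
\end{cases}
\]
\end{theorem}

We state the lower bounds for all three architectures at once. They are proved in Appendix B, and hold for arbitrary nonlinear codes.

\begin{theorem}\label{t:conv}
Every achievable triple satisfies $\tau_A\ge K_R/\min\{K_T,K_R\}$. If $K_T=K_R=K$, then for every
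\[
s\in[K]\cup\Bigl\{\frac m{m-1}:\ m\in[3:K]\Bigr\}
\]
it also satisfies
\begin{align}
(K-s)\tau_A+sf&\ge K-s^2\mu &&\text{(dedicated fronthaul)},\label{e:cd}\\
(K-s)\tau_A+f&\ge K-s^2\mu &&\text{(wireless fronthaul)}.\label{e:cw}
\end{align}
Without fronthaul these hold with $f=0$.
\end{theorem}

For integer $s$, \eqref{e:cd} is the cut-set bound of \cite[Prop.~1]{STS}. The fractional values are the new part.

\begin{proof}[Proof of Theorem \ref{t:main}]
Examples \ref{x:moreEN} and \ref{x:moreUE} meet the first bound of Theorem \ref{t:conv}. If $K_T=K_R$, memory sharing between \eqref{e:half} and $(1,0,1)$ achieves $(K-\mu)/(K-1)$. This is the bound with $s=1$.
\end{proof}

\begin{corollary}\label{c:sharp}
In the $K\times K$ RAN without fronthaul, with $K\ge3$,
\[
\tau^*\ge\frac{K-\mu}{K-1}+\frac{1-2\mu}{(K-1)(K-2)} .
\]
Hence $\tau^*=(K-\mu)/(K-1)$ if and only if $\mu\ge1/2$.
\end{corollary}
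\begin{proof}
Take $s=K/(K-1)$ in Theorem \ref{t:conv}, and combine with Theorem \ref{t:main}.
\end{proof}

The integer cuts cannot detect this threshold. Their maximum equals $(K-\mu)/(K-1)$ down to $\mu=K/(3K-2)$.

\begin{corollary}\label{c:33}
In the $3\times3$ RAN without fronthaul, $\tau^*=3-4\mu$ for $\mu\in[\frac13,\frac38]$ and $\tau^*=(3-\mu)/2$ for $\mu\in[\frac12,1]$. Between these intervals,
\[
\max\{3-4\mu,\ 2-\tfrac32\mu\}\le\tau^*\le\tfrac94-2\mu ,
\]
and the ratio of the two sides is at most $29/28$.
\end{corollary}
\begin{proof}
The lower bounds are the cases $s=2,1,3/2$ of Theorem \ref{t:conv}. For the upper bounds, share memory among the X-channel point $(\mu,\tau_A)=(1/3,5/3)$ of \cite{MN}, Example \ref{x:38} and Theorem \ref{t:main}. The ratio is largest at $\mu=2/5$.
\end{proof}

\subsection{Numerical Comparison}

The table compares the minimum NDT of the $K\times K$ network at $\mu=1/2$ with that of the XTL scheme \cite{XTL}, the best of those reviewed in \cite{TGXP}.
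\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
 & $K=3$ & $K=4$ & $K=10$ & $K\to\infty$\\\hline
XTL scheme & 1.417 & 1.417 & 1.456 & 1.5\\\hline
Minimum NDT & 1.250 & 1.167 & 1.056 & 1\\\hline
\end{tabular}
\end{center}

\section{Cache-Aided RAN with Dedicated Fronthaul}

With dedicated links the cloud can compute the ZF signals and send each EN a quantized version of its own. This soft transfer achieves $(0,1,1)$ when $K_T=K_R$ \cite{STS}. For $\mu\ge1/2$ nothing more is needed.

\begin{theorem}\label{t:ded}
In the $K\times K$ RAN with dedicated fronthaul, for every $\mu\in[\frac12,1]$ and $r>0$,
\begin{equation}\label{e:ndt}
\tau^*=\begin{cases}
1+\dfrac{1-\mu}{\max\{K-1,\,r\}}, & \text{half-duplex},\\[10pt]
\max\Bigl\{1,\ \dfrac{K-\mu}{K-1+r}\Bigr\}, & \text{full-duplex}.
\end{cases}
\end{equation}
If $K_T\ne K_R$, the values in Theorem \ref{t:main} remain optimal on the ranges stated there, for every $r$ and both duplex modes.
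\end{theorem}

\begin{proof}
By Theorem \ref{t:conv}, every achievable triple satisfies
\begin{equation}\label{e:reg}
\tau_A\ge1,\qquad f\ge0,\qquad (K-1)(\tau_A-1)+f\ge1-\mu .
\end{equation}
For fixed $\mu$, this region has the two corners $(f,\tau_A)=(0,\frac{K-\mu}{K-1})$ and $(1-\mu,1)$. The first is achievable by Theorem \ref{t:main}. The second is achieved by memory sharing between $(0,1,1)$ and $(1,0,1)$. So the whole region is achievable. Minimizing $\tau_A+f/r$ or $\max\{\tau_A,f/r\}$ over it gives \eqref{e:ndt}.

If $K_T\neq K_R$, the bound $\tau_A\ge K_R/\min\{K_T,K_R\}$ is already met with $f=0$.
\end{proof}

\section{Cache-Aided RAN with Wireless Fronthaul}

\subsection{Delivery Scheme}

On a shared fronthaul the ENs compete for one link, and soft transfer has load $K$ instead of $1$. Multicasting the requested files also has load $K$ and achieves $(0,K,1)$. Aligned interference offers a better use of the link.

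Suppose UE $j$ receives an interference term $\gamma z$, where $z$ is a block. The cloud knows $z$. It takes an uncached data block $w$ of the file requested by UE $j$ and multicasts $w-z$. The ENs add $\gamma\,\bg_j(w-z)$ to their transmission. UE $j$ now receives $\gamma w$ in place of $\gamma z$, and no other UE is affected. We call this \emph{filling}. Filling one block at each of $K$ UEs increases $D$ by $1$ and $B$ by $K$, and leaves $C$ and $\nu$ unchanged.

Filling the last term of \eqref{e:rx} achieves
\begin{equation}\label{e:fill}
(\mu,f,\tau_A)=\Bigl(\frac{K-1}{2K-1},\ \frac K{2K-1},\ 1\Bigr).
\end{equation}

The next two examples use parts of rank $3$ in the $3\times3$ network. Each has three layers with separate scale factors $\gamma_1,\gamma_2,\gamma_3$.

\begin{example}[One part per layer]\label{x:one}
Layer $k$ carries a part $(v,(u_j)_{j\ne k})$ for UE $k$. Its list is $t_{pj}=g_{pj}/g_{pk}-\xi_j$ for $p\in[3]$ and $j\ne k$, with auxiliary $\xi_j$. These six functions and the two $\xi_j$ are algebraically independent. EN $p$ sends $\gamma_kg_{pk}(v+\sum_jt_{pj}u_j)$, so the transmitted vector is
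\[
\gamma_k\Bigl[\bg_k\Bigl(v-\sum_{j\neq k}\xi_ju_j\Bigr)+\sum_{j\neq k}\bg_ju_j\Bigr].
\]
Over the three layers, each UE receives three data blocks and two interference blocks. Thus $(D,C,B,\nu)=(3,1,0,5)$, which is the X-channel point. Filling both interference blocks gives $(5,1,6,5)$.
\end{example}

\begin{example}[Two aligned parts per layer]\label{x:two}
Layer $j$ carries a part $(v_k,\mathbf u_k)$, with $\mathbf u_k=(u_{k1},u_{k2})$, for each of the two UEs $k\ne j$. Take auxiliary parameters $\beta_1,\beta_2,\beta_3\in\mathbb C$ and $\boldsymbol\xi_k\in\mathbb C^2$. The list consists of the twelve coordinates of
\begin{equation}\label{e:t12}
\mathbf t_{pk}=\frac{g_{pj}}{g_{pk}}\,(1,\beta_p)-\boldsymbol\xi_k,\qquad p\in[3],\ k\neq j .
\end{equation}
EN $p$ forms $\gamma_j\sum_{k\neq j}g_{pk}(v_k+\mathbf t_{pk}\cdot\mathbf u_k)$. With $\mathbf b=(\beta_pg_{pj})_{p\in[3]}$, the resulting vector is
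\[
\gamma_j\Bigl[\sum_{k\neq j}\bg_k\,(v_k-\boldsymbol\xi_k\cdot\mathbf u_k)+\bg_j\sum_{k\neq j}u_{k1}+\mathbf b\sum_{k\neq j}u_{k2}\Bigr].
\]
The cloud multicasts the block $\sum_ku_{k2}$, and the ENs subtract the last term. UE $j$ then receives one interference block. Each UE $k\ne j$ receives $\gamma_j(v_k-\boldsymbol\xi_k\cdot\mathbf u_k)$.

By Lemma \ref{l:ind} below, the three data blocks of UE $k$ lie on linearly independent functions. Over the three layers we obtain $(D,C,B,\nu)=(6,2,3,7)$. Filling gives $(7,2,6,7)$.
\end{example}

The list \eqref{e:t12} and the four coordinates of the $\boldsymbol\xi_k$ are sixteen functions of only thirteen parameters, so they are algebraically dependent. The next lemma, proved in Appendix C, shows that enough independence remains.

\begin{lemma}\label{l:ind}
Let $\mathbf t$ be the list \eqref{e:t12} and let $k\ne j$. If polynomials $A_0,A_1,A_2$ satisfy $A_0(\mathbf t)+A_1(\mathbf t)\xi_{k1}+A_2(\mathbf t)\xi_{k2}=0$ identically in $(\bH,\beta,\boldsymbol\xi)$, then $A_0=A_1=A_2=0$.
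\end{lemma}

\subsection{Main Results}

\begin{theorem}\label{t:wl}
Theorem \ref{t:ded} holds unchanged when the dedicated links are replaced by one wireless fronthaul with the same multiplexing gain $r$.
\end{theorem}
\begin{proof}
The bounds \eqref{e:cd} and \eqref{e:cw} agree at $s=1$, so \eqref{e:reg} is still necessary. The corner $(f,\tau_A)=(1-\mu,1)$ is now achieved by memory sharing between \eqref{e:fill} and $(1,0,1)$. The rest of the proof is the same.
\end{proof}

So for $\mu\ge1/2$, one shared link is as good as $K$ dedicated links of the same rate. For three ENs and three UEs we can treat all cache sizes.

\begin{theorem}\label{t:33}
Consider the $3\times3$ RAN with wireless fronthaul. Let $\Pi$ be the set of triples with $\mu\ge0$, $f\ge0$, $\tau_A\ge1$ and
\[
(3-s)\tau_A+f\ge3-s^2\mu,\qquad s\in\{1,\tfrac32,2,3\}.
\]
Every achievable triple lies in $\Pi$, and every triple in $\Pi$ with $7f\ge3\tau_A$ is achievable. For all $\mu\in[0,1]$ the following hold.
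\begin{enumerate}
\item With full-duplex ENs and $r\ge3/7$,
\[
\tau^*=\max\Bigl\{1,\ \frac{3-9\mu}{r},\ \frac{3-4\mu}{1+r},\ \frac{12-9\mu}{6+4r},\ \frac{3-\mu}{2+r}\Bigr\}.
\]
\item With half-duplex ENs and $r\ge3/2$, $\tau^*$ is the lower convex envelope of the points
\[
\bigl(0,1+\tfrac3r\bigr),\ \bigl(\tfrac15,1+\tfrac6{5r}\bigr),\ \bigl(\tfrac27,1+\tfrac6{7r}\bigr),\ \bigl(\tfrac25,1+\tfrac3{5r}\bigr),\ \bigl(\tfrac12,\tfrac54\bigr),\ (1,1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The outer bound is Theorem \ref{t:conv}. For achievability, consider the five vectors
\[
(D_i,C_i,\nu_i)=(3,1,5),\quad(5,2,7),\quad(4,2,5),\quad(1,1,1),\quad(0,0,1).
\]
For $y\in[0,\nu_i-D_i]$, let \emph{mode $(i,y)$} mean delivering $D_i+y$ units per UE with storage $C_i$, fronthaul load $3y$ and access time $\nu_i$. Every mode is achievable, except possibly $(2,y)$ with $y<1$. Indeed, by convexity it suffices to check the end points. For $i=1,\dots,5$ these are given by Example \ref{x:one}, Example \ref{x:two} (with $y=1,2$), Example \ref{x:sq} and \eqref{e:fill}, ZF from full caches, and idling or multicasting whole files.

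Take a triple in $\Pi$, and put $\phi=f/3$ and $D=1-\phi$. If $D\le0$, the triple dominates $(0,3,1)$. Otherwise, the inequalities of $\Pi$ show that $x=\min\{\mu/D,1\}$ satisfies $x\ge1/3$ and
\[
\tau_A/D\ge\max\{3-4x,\ 2-\tfrac32x,\ \tfrac12(3-x)\}.
\]
The corners of the right side on $[1/3,1]$ are the points $(C_i/D_i,\nu_i/D_i)$ for $i\le4$. Hence there are $\lambda_i\ge0$ with
\[
\sum_i\lambda_iD_i=D,\qquad\sum_i\lambda_iC_i\le\mu,\qquad\sum_i\lambda_i\nu_i=\tau_A ,
\]
where $\lambda_5$ absorbs the spare time. Since $\sum_i\lambda_i(\nu_i-D_i)=\tau_A-D\ge\phi$, we can choose $y_i\in[0,\nu_i-D_i]$ with $\sum_i\lambda_iy_i=\phi$. The modes $(i,y_i)$ with weights $\lambda_i$ then deliver one file per UE within the given resources.

If $7f\ge3\tau_A$, then $\lambda_2\le\tau_A/7\le\phi$. We may therefore choose $y_2\ge1$, and the triple is achievable.

For 1), a full-duplex NDT $\tau$ satisfies $\tau\ge1$ and $(3-s+r)\tau\ge3-s^2\mu$. This is the stated lower bound. For that value of $\tau$, the triple $(\mu,r\tau,\tau)$ lies in $\Pi$, and it is achievable when $r\ge3/7$.

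For 2), the decomposition above shows that every triple in $\Pi$ dominates a convex combination of
\begin{gather*}
(0,3,1),\ (\tfrac15,\tfrac65,1),\ (\tfrac27,\tfrac67,1),\ (\tfrac25,\tfrac35,1),\ (\tfrac12,0,\tfrac54),\ (1,0,1),\\
(\tfrac13,0,\tfrac53),\ (\tfrac25,0,\tfrac75).
\end{gather*}
The first six are achievable and give the listed points. When $r\ge3/2$, the last two can be replaced by $(\frac27,\frac67,1)$ and $(\frac25,\frac35,1)$, respectively, without increasing $\mu$ or $\tau_A+f/r$.
\end{proof}

\subsection{Numerical Example}

Take half-duplex ENs with $r=2$ and $\mu=1/3$. The integer cuts give only $\tau^*\ge4/3$. Theorem \ref{t:33} gives $\tau^*=11/8$. More generally, the fractional cut $s=3/2$ is tight for $2/7\le\mu\le2/5$ whenever $r\ge3/2$.

\section{Conclusions and Future Directions}

We have determined the minimum NDT on the upper half of the cache range for RANs of every size, with or without fronthaul. The optimal placement stores polynomials, so that data cached before the channel is known can still be zero-forced. In square networks without fronthaul, the resulting formula fails at every $\mu<1/2$. The inequality that shows this also completes the tradeoff of the $3\times3$ network with a sufficiently fast wireless fronthaul.

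Several questions remain open. We have not determined the $3\times3$ tradeoff without fronthaul for $3/8<\mu<1/2$, where Corollary \ref{c:33} leaves a gap of at most $3.6\%$. Nor have we determined the general tradeoff for smaller caches. UE caches and coding across files are not covered. Finally, like other schemes based on real IA, ours need exact channel knowledge and very high SNR, and finite-SNR versions would be of interest.

\section*{Appendix A: Proof of Lemma \ref{l:count}}

We use the following case of \cite[Theorem 1.1]{Kl}. Let $\varphi_1,\dots,\varphi_I$, with $I\ge2$, be linearly independent rational functions on $\mathbb C^d$. Then for almost every point and every $\eta>0$ there is $c>0$ such that
\begin{equation}\label{e:dio}
\Bigl|\sum_ia_i\varphi_i\Bigr|\ge c\,\|\mathbf a\|_\infty^{\,1-I/2-\eta}\qquad\text{for all }\mathbf a\in\mathbb Z^I\setminus\{0\}.
\end{equation}
To obtain this form, apply the theorem to $\varphi_2/\varphi_1,\dots,\varphi_I/\varphi_1$. The finitely many exceptional $\mathbf a$ are absorbed into $c$, since almost surely no such sum vanishes. By Fubini's theorem, for almost every $\bH$ we can fix $\omega$ so that \eqref{e:dio} holds at every UE in every channel use of a round.

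Fix $\ell$ and $\eta$. Let $I=(1+o(1))\nu\ell^e$ be the largest number of functions at a UE, and put $Q=\lfloor P^{1/(I+4\eta)}\rfloor$. Scale all transmitted signals by $c_1\sqrt P/Q$, where $c_1=c_1(\bH,\omega)$ is small enough to meet the power constraint. By \eqref{e:dio}, noiseless received signals with different coefficient vectors are at distance at least
\[
c_2\sqrt P\,Q^{-I/2-\eta}\ge c_2P^{\eta/(I+4\eta)} .
\]
Hence, for large $P$, a UE decodes a round correctly unless a noise event of probability less than $\eta$ occurs. These events are independent across rounds.

Regard the $D\ell^e$ data symbols of a round as one letter. Before placement, encode each file with a code over these letters of relative distance $4\eta$ and rate at least $1-5\eta$. Such codes exist for large $Q$ by the Gilbert--Varshamov bound, and they do not depend on $\bH$. By the law of large numbers, the error probability vanishes as $F\to\infty$.

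A round carries at least $(1-5\eta)D\ell^e\log Q$ bits of each file in $R$ channel uses, and $\log P/\log Q\to I+4\eta$. The stored and multicast blocks cost $(1+o(1))\ell^e\log Q$ bits each. The wireless fronthaul delivers a common message at rate $(1-o(1))r\log P$. Taking $\ell$ large and $\eta$ small proves the lemma.

\section*{Appendix B: Proof of Theorem \ref{t:conv}}

\subsection{Preliminaries}

Write $T=T_A$. The constants in $O(T)$ depend only on $\bH$ and the network size. Signals such as $X_p$ and $Y_q$ now denote sequences of length $T$.

\emph{Reduction to deterministic encoders.} Fix distinct demands. With dedicated fronthaul, let $S_p$ be the message received by EN $p$, so that $H(S_p)\le T_Fr\log P$, and let $S_0$ be constant.

With wireless fronthaul, let $S_0$ be the collection of all fronthaul outputs, and let the other $S_p$ be constant. The mutual information $I_0$ between $S_0$ and the library is at most $T_F(r\log P+O(1))$. By the strong functional representation lemma \cite{LEG}, there is a variable $\Gamma$, independent of the library, such that $S_0$ is a function of the library and $\Gamma$, and
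\[
H(S_0\mid\Gamma)\le I_0+\log(I_0+1)+4 .
\]

Condition on $\Gamma$ and on the files that are not requested. Call the requested files $W=(W_1,\dots,W_{K_R})$, and let $U_{p,k}$ be what EN $p$ stores of $W_k$. Now $X_p$ is a function of $(U_{p,k})_k$, $S_p$ and $S_0$, all of which are functions of $W$. Let $\epsilon$ be the probability that some UE errs, and let $\delta$ stand for any term of order $T+1+\epsilon F$.

The inequalities below are linear in the entropies and in $\epsilon$. At the end we average them over the conditioning and over uniformly chosen distinct demands. The average of $H(U_{p,k})$ is then at most $\mu F$. The average of each nonconstant fronthaul term is at most $(f+o(1))F$. The average of $\delta/F$ vanishes as $F\to\infty$ and then $P\to\infty$.

Let $J=T\log(1+cP)$, with $c=c(\bH)$ chosen so that $h(Y_q)-h(Z_q)\le J$ for all $q$. In the same limit, $J/F$ is at most $\tau_A$.

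We need two standard facts.

(a) \emph{If $A'$ is a function of a variable $\Omega$ and $\mathbb E\|A-A'\|^2=O(T)$, where $A$ has $O(T)$ entries, then $H(\rd A\mid\Omega)=O(T)$.} Indeed, $\rd A-\rd{A'}$ is a lattice vector with $O(T)$ entries and second moment $O(T)$, so its entropy is $O(T)$.

(b) \emph{$H(W\mid\rd X)\le\delta$.} By Fano's inequality, $H(W\mid Y)\le\delta$. Moreover, $I(W;Y\mid\rd X)\le h(Y-\bH\rd X)-h(Z)=O(T)$.

\subsection{Integer Cuts}

Fano's inequality at one UE gives $F\le J+\delta$. If $K_R>K_T$, then $Y_1,\dots,Y_{K_T}$ determine $X$ up to an error of mean square $O(T)$. By (a) and (b), $K_RF\le K_TJ+\delta$. These two inequalities prove the first claim.

Now let $K_T=K_R=K$ and $s\in[K]$. Put $\Omega=(Y_{s+1},\dots,Y_K,S_0)$. Then
\[
H(W\mid\Omega)\ge KF-(K-s)J-H(S_0).
\]
For almost every $\bH$, the variables $\Omega,X_1,\dots,X_s$ determine $X$ up to an error of mean square $O(T)$. Also, $\Omega$ determines $W_{s+1},\dots,W_K$ up to a Fano term. By (a) and (b),
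\[
H(W\mid\Omega)\le\sum_{p\le s}H(X_p\mid\Omega)+\delta\le\sum_{p\le s}\Bigl(\sum_{k\le s}H(U_{p,k})+H(S_p)\Bigr)+\delta .
\]
Averaging and taking limits gives \eqref{e:cd} and \eqref{e:cw}.

\subsection{Fractional Cuts}

Let $m\in[3:K]$, $L=m-1$ and $s=m/L$. Take $L$ copies $(W^i,Y^i)$, $i\in[L]$, of the pair $(W,Y)$. Let them share the same $Y_m$ and be conditionally independent given it. Each copy has the original law, and determines its own $X^i$, $Z^i$ and $S^i_p$. Write $\mathbf W=(W^1,\dots,W^L)$. We reveal
\[
\Omega=\bigl(Y^i_q:\ i\in[L],\ q\notin\{i,m\}\bigr)\ \text{together with}\ \bigl(S_0^i:\ i\in[L]\bigr).
\]
The outputs that remain hidden are $V=(Y^1_1,\dots,Y^L_L,Y_m)$, which has $m$ entries per channel use.

\emph{Step 1: The files retain much entropy.} By conditional independence, $I(W^i;W^1,\dots,W^{i-1})\le I(W;Y_m)\le J$. Hence $H(\mathbf W)\ge LKF-(L-1)J$.

In one copy, the noises $Z_q$ with $q\ne m$ are independent of $(W,Y_m)$. Therefore all the $Z^i_q$ with $q\neq m$ are mutually independent, and independent of $\mathbf W$. So the $L(K-2)$ outputs in $\Omega$ reveal at most $L(K-2)J$ bits about $\mathbf W$. Since $(L-1)+L(K-2)=LK-m$,
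\begin{equation}\label{e:s1}
H(\mathbf W\mid\Omega)\ge LKF-(LK-m)J-L\,H(S_0).
\end{equation}

\emph{Step 2: Each EN has little entropy.} For $k\notin\{i,m\}$, the file $W^i_k$ is decodable from $\Omega$. All the $W^i_m$ equal the same estimate, computed from $Y_m$, except with probability $L\epsilon$. Thus, up to Fano terms, the only unknown files are $W^1_1,\dots,W^L_L$ and $W^1_m$. Writing $\mathbf X_p=(X_p^1,\dots,X_p^L)$, we obtain
\begin{equation}\label{e:s2}
H(\mathbf X_p\mid\Omega)\le\sum_{k\le m}H(U_{p,k})+L\,H(S_p)+\delta .
\end{equation}

\emph{Step 3: Each of $m$ ENs determines all but one coordinate of $V$, in a common basis.} From $X^i=\bH^{-1}(Y^i-Z^i)$,
\[
\frac{X^i_p}{g_{pi}}=Y^i_i+\frac{g_{pm}}{g_{pi}}Y_m+(\text{a function of }\Omega)+(\text{noise of mean square }O(T)).
\]
Hence $(\mathbf X_p,\Omega)$ determines $\pi_p(V)$ up to such noise, where $\pi_p:\mathbb C^m\to\mathbb C^L$ is given by $\pi_p(y)=(y_i+y_mg_{pm}/g_{pi})_{i\in[L]}$. The kernel of $\pi_p$ is spanned by
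\[
\boldsymbol\kappa_p=\Bigl(-\frac1{g_{p1}},\dots,-\frac1{g_{pL}},\frac1{g_{pm}}\Bigr).
\]

The $g_{pk}$ are algebraically independent, so $\det(1/g_{pk})_{p,k\in[m]}\neq0$ for almost every $\bH$. Thus $\boldsymbol\kappa_1,\dots,\boldsymbol\kappa_m$ is a basis of $\mathbb C^m$. In each channel use, write $V=\sum_q\theta_q\boldsymbol\kappa_q$, and let $\Theta_q=\rd{\theta_q}$.

For $q\ne p$, the coordinate functional $\theta_q$ vanishes on $\boldsymbol\kappa_p$. It is therefore a linear function of $\pi_p(V)$. By (a),
\begin{equation}\label{e:s3}
H\bigl((\Theta_q)_{q\neq p}\mid\Omega\bigr)\le H(\mathbf X_p\mid\Omega)+\delta,\qquad p\in[m].
\end{equation}

\emph{Step 4: Combining.} Together, $\Theta=(\Theta_1,\dots,\Theta_m)$ and $\Omega$ determine every $Y^i$, and hence every $X^i$, up to an error of mean square $O(T)$. By (a) and (b),
\[
H(\mathbf W\mid\Omega)\le H(\Theta\mid\Omega)+\delta .
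\]
Han's inequality \cite{Han} states that $(m-1)H(\Theta\mid\Omega)\le\sum_{p\le m}H((\Theta_q)_{q\neq p}\mid\Omega)$. With \eqref{e:s1}--\eqref{e:s3}, this gives
\[
L\bigl[LKF-(LK-m)J-L\,H(S_0)\bigr]\le\sum_{p,k\le m}H(U_{p,k})+L\sum_{p\le m}H(S_p)+\delta .
\]
Average, divide by $L^2F$ and take limits. With dedicated fronthaul we get $K-(K-s)\tau_A\le s^2\mu+sf$. With wireless fronthaul we get $K-(K-s)\tau_A-f\le s^2\mu$. This proves Theorem \ref{t:conv}.

\section*{Appendix C: Proof of Lemma \ref{l:ind}}

Label the two UEs $k=1,2$, and treat elements of $\mathbb C^2$ as columns. The six ratios $g_{pj}/g_{pk}$ are algebraically independent. The assumed identity therefore holds for all complex values of these ratios and of $\beta,\boldsymbol\xi$. In other words, it holds whenever, for each $p$, the vectors $\mathbf t_{p1}+\boldsymbol\xi_1$ and $\mathbf t_{p2}+\boldsymbol\xi_2$ are multiples of one vector with nonzero first entry.

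We construct families of such points along which $\mathbf t$ is constant. Take an invertible $2\times2$ matrix $\mathbf E$, vectors $\mathbf c_1,\mathbf c_2$, and nonzero numbers $\lambda,\kappa,\sigma_1,\sigma_2,\sigma_3$. Put $\boldsymbol\Lambda=\mathrm{diag}(\lambda,\lambda\kappa)$ and $\mathbf h(z)=(z,1/z)^T$. Define
\begin{align*}
\mathbf t_{p1}&=\mathbf E\,\mathbf h(\sigma_p)+\mathbf c_1, & \boldsymbol\xi_1&=-\mathbf E\,\mathbf h(z)-\mathbf c_1,\\
\mathbf t_{p2}&=\mathbf E\boldsymbol\Lambda\,\mathbf h(\sigma_p)+\mathbf c_2, & \boldsymbol\xi_2&=-\mathbf E\boldsymbol\Lambda\,\mathbf h(\kappa z)-\mathbf c_2 .
\end{align*}
With $\mathbf e_p=\mathbf E\,(1,-1/(\sigma_pz))^T$, direct calculation gives
\[
\mathbf t_{p1}+\boldsymbol\xi_1=(\sigma_p-z)\,\mathbf e_p,\qquad \mathbf t_{p2}+\boldsymbol\xi_2=\lambda(\sigma_p-\kappa z)\,\mathbf e_p .
\]
The first entry of $\mathbf e_p$ is nonzero for all but finitely many $z$, so the identity holds for all those $z$. Now $\mathbf t$ does not depend on $z$, while each $\boldsymbol\xi_k$ is an invertible affine image of $(z,1/z)$. The functions $1,z,1/z$ are linearly independent. Hence $A_0,A_1,A_2$ vanish at every $\mathbf t$ of the above form.

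It remains to show that a generic $\mathbf t\in\mathbb C^{12}$ has this form. Let $\boldsymbol\Delta_k$ be the matrix with columns $\mathbf t_{2k}-\mathbf t_{1k}$ and $\mathbf t_{3k}-\mathbf t_{1k}$. Generically, both matrices are invertible and $\mathbf M=\boldsymbol\Delta_1^{-1}\boldsymbol\Delta_2$ has distinct nonzero eigenvalues, which we call $\lambda$ and $\lambda\kappa$. Also generically, the corresponding left eigenvectors are $(1,\rho)$ and $(1,\rho')$ with distinct $\rho,\rho'\notin\{0,1\}$. Choose
\[
\sigma_1=\frac{\rho(\rho'-1)}{\rho-1},\qquad\sigma_2=\rho',\qquad\sigma_3=\rho .
\]
Let $\boldsymbol\Sigma$ have columns $\mathbf h(\sigma_2)-\mathbf h(\sigma_1)$ and $\mathbf h(\sigma_3)-\mathbf h(\sigma_1)$. We have
\[
\sigma_2-\sigma_1=\frac{\rho-\rho'}{\rho-1}\neq0,\qquad\frac{\sigma_3-\sigma_1}{\sigma_2-\sigma_1}=\rho,\qquad\frac{1/\sigma_3-1/\sigma_1}{1/\sigma_2-1/\sigma_1}=\rho\,\frac{\sigma_2}{\sigma_3}=\rho' .
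\]
So the rows of $\boldsymbol\Sigma$ are nonzero multiples of the two eigenvectors. Thus $\boldsymbol\Sigma$ is invertible and $\boldsymbol\Sigma\mathbf M=\boldsymbol\Lambda\boldsymbol\Sigma$.

With $\mathbf E=\boldsymbol\Delta_1\boldsymbol\Sigma^{-1}$ we get $\boldsymbol\Delta_1=\mathbf E\boldsymbol\Sigma$ and $\boldsymbol\Delta_2=\mathbf E\boldsymbol\Lambda\boldsymbol\Sigma$. Choosing $\mathbf c_k$ to match $\mathbf t_{1k}$ gives the required form. The polynomials $A_0,A_1,A_2$ therefore vanish on a dense set, and are zero.

\end{document}
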